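\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\act}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\wact}[1]{\stackrel{\widehat{#1}}{\Longrightarrow}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\pl}{{\,\|\,}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\er}[1]{\overline{#1}}

\title{One-Sided Weak Bisimilarity Checking for PRS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Weak bisimilarity and branching bisimilarity are undecidable on PDA (Pushdown Automata) and on nPA (normed Process Algebras).
The known reductions put silent actions into both processes, whereas in verification it is the implementation that needs them.
We prove that both equivalences are decidable between two pushdown processes as soon as one of them has boundedly many weak successors up to equivalence, with no assumption on the other.
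This extends S\'enizergues' theorem, and for weak bisimilarity it becomes false if `boundedly' is replaced by `finitely'.
We also prove that both equivalences are decidable between an arbitrary nPA process and an nPA process without silent actions.
\end{abstract}

\section{Introduction}

Equivalence checking asks whether an implementation $I$ behaves like its specification $S$.
On the infinite-state models of Mayr's hierarchy of PRS (Process Rewrite Systems)~\cite{Mayr2000}, its decidability depends on how silent actions are treated.
Much is decidable when every action is observed.
Strong bisimilarity is decidable on nPDA (normed Pushdown Automata)~\cite{Stirling1998}, on all of PDA~\cite{Senizergues2005}, and on nPA~\cite{HJ1999}, though not on nPN (normed Petri Nets)~\cite{Jancar1995}.

Little of this survives abstraction from silent actions.
Weak bisimilarity is undecidable on nPDA~\cite{Srba2002} and even on normed one counter nets~\cite{Mayr2003}.
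Branching bisimilarity is decidable on nBPP (normed Basic Parallel Processes)~\cite{CHL2011} and on nBPA (normed Basic Process Algebras)~\cite{Fu2013}.
But Yin, Fu, He, Huang and Tao~\cite{YFHHT2014} showed that all relations between the two bisimilarities are undecidable on normed one counter nets and on nPA.

Two kinds of restriction are known to help on PDA.
One can require one of the processes to be finite-state~\cite{JKM2001}.
Or one can restrict the silent rules of \emph{both} processes.
S\'enizergues' theorem~\cite{Senizergues2005} allows silent rules that have no alternative; see also~\cite{Jancar2021,JS2019}.
A preprint of Fu and Yin~\cite{FuYin2014} treats branching bisimilarity when the silent rules only pop or, in the normed case, only push.
Weak bisimilarity remains undecidable in those two cases~\cite{JancarSrba2008}.

None of these results covers the situation that motivates~\cite{YFHHT2014}.
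There it is argued that silent actions belong to implementations and are usually absent from specifications, in which case the two bisimilarities agree.
The reductions for PDA and nPA mentioned above need silent actions on both sides.
This leaves the following question:
Can an implementation with unrestricted silent actions be checked against an infinite-state specification that has none?
We show that it can, on both models.
Our results are these.

\begin{figure}[t]
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
 & \textsf{nBPA} & \textsf{nBPP} & \textsf{nPDA} & \textsf{nPA} & \textsf{nPN} \\ \hline\hline
Strong & $\checkmark$ & $\checkmark$ & $\checkmark$\cite{Stirling1998} & $\checkmark$\cite{HJ1999} & $\times$\cite{Jancar1995} \\ \hline
Branching & $\checkmark$\cite{Fu2013} & $\checkmark$\cite{CHL2011} & $\times$\cite{YFHHT2014} & $\times$\cite{YFHHT2014} & $\times$\cite{Jancar1995} \\ \hline
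Weak/branching, $S$ silent-free & $\checkmark$\cite{Fu2013} & $\checkmark$\cite{CHL2011} & $\checkmark$[Thm.~\ref{thm:pda}] & $\checkmark$[Thm.~\ref{thm:pa}] & $\times$\cite{Jancar1995} \\ \hline
\end{tabular}
\end{center}
\caption{Decidable ($\checkmark$) and Undecidable ($\times$) Bisimilarities on Normed PRS}
\label{fig:table}
\end{figure}

\begin{itemize}
\item
Weak and branching bisimilarity are decidable between two pushdown processes, normed or not, provided that one of them has \emph{bounded degree}.
This means a uniform bound on the number of inequivalent weak successors of its descendants.
The condition is semantic, and the bound need not be known.
It holds for finite-state processes and for those in S\'enizergues' theorem.
It is sharp for weak bisimilarity, since in the undecidable popping case every process has finitely many weak successors.
\item
Both bisimilarities are decidable between an arbitrary nPA process and a silent-free one.
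So on each model in Fig.~\ref{fig:table}, checking against a silent-free specification is decidable exactly when strong bisimilarity is.
\end{itemize}

Both algorithms call the known procedures of~\cite{Senizergues2005,HJ1999}.
The work lies in removing the silent actions.
For PDA we prove that bisimilarity equations define a Noetherian topology, and we turn its irreducible components into a finite automaton that selects boundedly many weak successors.
The variable elimination behind the first step comes from the decidability proofs for pushdown equivalence~\cite{Stirling1998,Jancar2021}.
The use of irreducible components as automaton states is borrowed from the work of Bell and Smertnig on weighted automata~\cite{BellSmertnig2021}.

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:pda} develops the pruning technique and proves the result on PDA.
Section~\ref{sec:pa} deals with nPA.
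Section~\ref{sec:conclusion} states what is left open.

\section{Preliminaries}\label{sec:prelim}

Let $\mathcal{A}$ be a finite set of actions containing the silent action $\tau$.
We use $\ell$ for actions and $a$ for visible ones.
The relation $\Longrightarrow$ is the reflexive transitive closure of $\act{\tau}$.
The relation $\wact{\tau}$ is $\Longrightarrow$, and $\wact{a}$ is $\Longrightarrow\act{a}\Longrightarrow$.
A \emph{descendant} of $P$ is a process reachable from $P$ in zero or more transitions.

\begin{definition}
A symmetric relation $\mathcal{R}$ is a strong, weak or branching bisimulation if, whenever $P\mathcal{R}Q$ and $P\act{\ell}P'$, the corresponding condition holds.
\begin{itemize}
\item Strong: $Q\act{\ell}Q'$ and $P'\mathcal{R}Q'$ for some $Q'$.
\item Weak: $Q\wact{\ell}Q'$ and $P'\mathcal{R}Q'$ for some $Q'$.
\item Branching: $\ell=\tau$ and $P'\mathcal{R}Q$, or else $Q\Longrightarrow Q''\act{\ell}Q'$ with $P\mathcal{R}Q''$ and $P'\mathcal{R}Q'$ for some $Q',Q''$.
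\end{itemize}
The largest such relations are written $\sim$, $\approx$ and $\simeq$ respectively.
\end{definition}

All three are equivalences and ${\simeq}\subseteq{\approx}$~\cite{GW1996}.
We let $\approxeq$ range over $\{\simeq,\approx\}$.

A \emph{PDA} has finitely many states, stack symbols and rules $pX\act{\ell}q\alpha$.
Its processes are the words $p\gamma$, with the top of the stack on the left, and a rule induces the transitions $pX\gamma\act{\ell}q\alpha\gamma$.
A system is \emph{silent-free} if it has no silent transition.
It is \emph{$\tau$-deterministic} if a process that has a silent transition has no other transition.
Processes of two systems are compared in their disjoint union.

\begin{definition}
A process $P$ has \emph{bounded $\approxeq$-degree} if there is a number $b$ such that, for every descendant $P'$ of $P$ and every $\ell\in\mathcal{A}$, the set $\{P''\mid P'\wact{\ell}P''\}$ meets at most $b$ classes of $\approxeq$.
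\end{definition}

A silent transition without alternative preserves $\simeq$.
So the processes of a $\tau$-deterministic PDA have bounded degree, with $b$ at most one more than the number of rules.
Other examples are finite-state processes and PDA whose silent runs have bounded length.
In these two cases silent actions may resolve choices.

\begin{lemma}\label{lem:inert}
Suppose $S$ is $\tau$-deterministic and $I\approx S$.
Then every silent transition of a descendant of $I$ or $S$ preserves $\approx$, and $I\simeq S$.
\end{lemma}
\begin{proof}
The first claim is clear for $S$.
A descendant $P$ of $I$ is weakly bisimilar to a descendant $Q$ of $S$.
If $P\act{\tau}P'$, then $P'\approx Q'$ for some $Q\Longrightarrow Q'$, whence $P'\approx Q\approx P$.
Therefore the restriction of $\approx$ to these descendants is a branching bisimulation.
\qed\end{proof}

We rely on two results about PDA.

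\begin{theorem}[\cite{Senizergues2005,JS2019}]\label{thm:sen}
Weak bisimilarity on $\tau$-deterministic PDA is decidable, and it is Ackermann-complete.
\end{theorem}

\begin{theorem}[\cite{Buchi1964,BEM1997}]\label{thm:reg}
In a pushdown system, the configurations reachable from a regular set, and those from which a regular set is reachable, form effectively regular sets.
\end{theorem}

\section{Pruning by Irreducible Components}\label{sec:pda}

A weak transition of a pushdown process may pop any number of symbols and then push any number.
If the degree is bounded, all but a few of the results are redundant.
Our plan is to select those few with a finite automaton that reads the stack.
The pruned system is then a $\tau$-deterministic PDA.
The obstacle is that such an automaton cannot know which results coincide.

\begin{example}\label{ex:pcp}
Take pairs of nonempty words $(u_i,v_i)$.
Using auxiliary states, let $pX_i$ perform $u_i$ and become $p$, and let $qX_i$ perform $v_i$ and become $q$.
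For $\gamma\neq\epsilon$ we have $p\gamma\sim q\gamma$ exactly when $\gamma$ solves this instance of Post's Correspondence Problem.
The set of such $\gamma$ need not be regular.
\end{example}

We will show that a regular amount of information about the coincidences is nevertheless enough.

\subsection{Search Systems}

A \emph{search system} consists of disjoint finite sets $\mathcal{Q}$ of \emph{vertex states} and $\mathcal{S}$ of \emph{search states}, a stack alphabet $\Gamma$, a finite nonempty set $\Lambda$ of labels, a search state $p_\lambda$ for each $p\in\mathcal{Q}$ and $\lambda\in\Lambda$, and finitely many rules $sX\to t\alpha$ with $s\in\mathcal{S}$ and $t\in\mathcal{Q}\cup\mathcal{S}$.
The letters $p,q$ denote vertex states and $s,s'$ denote search states.
A rule induces the \emph{search steps} $sX\gamma\to t\alpha\gamma$.
A \emph{call} leads from $p\gamma$ to $p_\lambda\gamma$, also when $\gamma=\epsilon$.
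We write $\leadsto$ for a search step or a call.

The \emph{graph} $\mathcal{G}$ of the system has the vertices $p\gamma$ and an extra vertex $\nil$.
There is a $\lambda$-edge from $p\gamma$ to each member of $\Out(p_\lambda\gamma)$, where
\[
\Out(s\gamma)=\{\nil\}\cup\{q\delta\mid s\gamma\to^*q\delta\}.
\]
Thus $\nil$ is the only vertex without outgoing edges.
All labels count as visible, and vertices are compared by $\sim$.
Let $\val(s\gamma)$ be the set of $\sim$-classes that meet $\Out(s\gamma)$.
A vertex has \emph{degree at most $b$} if $|\val(p_\lambda\gamma)|\le b$ for every $p\gamma$ reachable from it and every $\lambda$.
Splitting a search at the first rule applied to a symbol of $\gamma$ gives
\begin{equation}\label{eq:out}
\Out(s\alpha\gamma)=\{\nil\}\cup\{q\beta\gamma\mid s\alpha\to^*q\beta\}\cup\bigcup_{s\alpha\to^*s'}\Out(s'\gamma).
\end{equation}

The next lemma is the usual saturation. Its proof is in Appendix~\ref{app:sat}.

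\begin{lemma}\label{lem:sat}
From a PDA and ${\approxeq}\in\{\simeq,\approx\}$ one can construct a search system with a vertex $P\bot$ for each process $P$, such that $P\approxeq Q$ iff $P\bot\sim Q\bot$.
If $P$ has bounded $\approxeq$-degree, then $P\bot$ has bounded degree.
\end{lemma}

Fix a search system and two vertices, the \emph{roots}.
A configuration is \emph{live} if it is reachable from a root by $\leadsto^*$.
The vertex $\nil$ is live by convention.
By Theorem~\ref{thm:reg} we can construct a deterministic finite automaton that reads stacks from the bottom and whose state $r(\gamma)$ determines the $t$ for which $t\gamma$ is live.
If both roots have degree at most $b$, then $|\val(s\gamma)|\le b$ for every live $s\gamma$, because a search step can only shrink $\Out$.

\subsection{Bounding the Pushes}

\begin{lemma}\label{lem:cong}
If $\val(s\gamma)=\val(s\gamma')$ for all $s$ with $q\alpha\leadsto^*s$, then $q\alpha\gamma\sim q\alpha\gamma'$.
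\end{lemma}
\begin{proof}
By~(\ref{eq:out}), $\{(p\delta\gamma,p\delta\gamma')\mid q\alpha\leadsto^*p\delta\}\cup{\sim}$ has the transfer property in both directions.
\qed\end{proof}

\begin{lemma}\label{lem:push}
From the system and a number $b$ one can compute, in elementary time, a number $B$ with the following property.
Suppose both roots have degree at most $b$, $sX\gamma$ is live and $sX\to^*q\beta$.
Then $sX\to^*q\beta'$ for some $\beta'$ with $|\beta'|\le B$ and $q\beta'\gamma\sim q\beta\gamma$.
\end{lemma}
\begin{proof}
It suffices to find $B$ for fixed $s,X,q$.
The language $L=\{\beta\mid sX\to^*q\beta\}$ is regular, so it has a finite number $n$ of quotients $L/\delta=\{\alpha\mid\alpha\delta\in L\}$.
For a quotient $K$ let
\[
T(K)=\{s'\mid q\alpha\leadsto^*s'\text{ for some }\alpha\in K\}.
\]
Choose one such run for each $K$ and each $s'\in T(K)$, and let $d$ bound the number of calls in the chosen runs.
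Standard pushdown reachability algorithms yield $n$ and $d$ in elementary time.

Let $sX\gamma$ be live and $s'\in T(L/\delta)$.
The chosen run starts in some $q\alpha$ with $\alpha\delta\in L$.
So $q\alpha\delta\gamma\in\Out(sX\gamma)$, and $q\alpha\delta\gamma\leadsto^*s'\delta\gamma$ with at most $d$ calls.
Hence every member of $\Out(s'\delta\gamma)$ is reachable from $\Out(sX\gamma)$ by at most $d$ edges.
The vertices reachable in this way lie in at most $N=b\sum_{j\le d}(b|\Lambda|)^j$ classes, and these classes do not depend on $\delta$.
For fixed $\gamma$ the \emph{profile}
\[
\bigl(L/\delta,\ (\val(s'\delta\gamma))_{s'\in T(L/\delta)}\bigr)
\]
of $\delta$ therefore takes at most $B=n\,2^{N|\mathcal{S}|}$ values.

If $\beta\in L$ is longer than $B$, write $\beta=\alpha\eta\delta$ with $\eta\ne\epsilon$ so that $\eta\delta$ and $\delta$ have the same profile.
Then $\alpha\in L/\delta$, so $\alpha\delta\in L$.
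Lemma~\ref{lem:cong} gives $q\alpha\delta\gamma\sim q\beta\gamma$.
Repeat until the word is short enough.
\qed\end{proof}

\subsection{Selectors}

It remains to choose among the depths to which a search may pop.

\begin{definition}
A \emph{selector} of width $m$ consists of a deterministic finite automaton that reads stacks from the bottom, with state $z(\gamma)$ after $\gamma$, and an \emph{instruction} $\kappa_{z,X}(s,i)$ for each automaton state $z$, each $X\in\Gamma$, each $s\in\mathcal{S}$ and each $1\le i\le m$.
The instruction is $\nil$, or a vertex $q\beta$ with $sX\to^*q\beta$, or a variable $x_{s',j}$ with $sX\to^*s'$ and $1\le j\le m$.
\end{definition}

A selector defines representatives by $\rep(s,i)=\nil$ on the empty stack and
\[
\rep(sX\gamma,i)=\begin{cases}
\nil & \text{if }\kappa_{z(\gamma),X}(s,i)=\nil,\\
q\beta\gamma & \text{if }\kappa_{z(\gamma),X}(s,i)=q\beta,\\
\rep(s'\gamma,j) & \text{if }\kappa_{z(\gamma),X}(s,i)=x_{s',j}.
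\end{cases}
\]
Put $\Rep(s\gamma)=\{\nil\}\cup\{\rep(s\gamma,i)\mid i\le m\}$, a subset of $\Out(s\gamma)$, and put $\Rep(q\gamma)=\{q\gamma\}$.
The \emph{pruned graph} $\mathcal{G}'$ keeps the $\lambda$-edges from $p\gamma$ to $\Rep(p_\lambda\gamma)$.
Its bisimilarity is written $\sim'$.
We call the selector
\begin{itemize}
\item \emph{complete} if $\Rep(s\gamma)$ meets every class in $\val(s\gamma)$ whenever $s\gamma$ is live;
\item \emph{safe} if, for every search step $c\to c'$ with $c$ live, each member of $\Rep(c')$ is related by $\sim'$ to a member of $\Rep(c)$.
\end{itemize}
Safety refers only to $\sim'$, which is why it can be tested.

\begin{lemma}\label{lem:safe}
The following hold for every selector.
\begin{enumerate}
\item If it is complete, then it is safe.
\item If it is safe, then each live vertex of $\mathcal{G}$ is bisimilar to its copy in $\mathcal{G}'$.
\item Both $\sim'$ and safety reduce to weak bisimilarity on $\tau$-deterministic PDA.
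\end{enumerate}
\end{lemma}
\begin{proof}
(1) By completeness, the pairs $(u,v)$ with $u\sim v$ and $v$ live form a bisimulation between $\mathcal{G}$ and $\mathcal{G}'$.
So $\sim$ and $\sim'$ agree on live vertices.
Safety now follows from $\Rep(c')\subseteq\Out(c)$.

(2) Relate $u$ in $\mathcal{G}$ to $v$ in $\mathcal{G}'$ if $u$ is live and $u\sim'v$.
An edge of $v$ is matched by an edge of $u$ in $\mathcal{G}'$, which is also an edge of $\mathcal{G}$.
Conversely, let $u=p\gamma$ and $u'\in\Out(p_\lambda\gamma)$.
If $u'\neq\nil$, apply safety to each step of $p_\lambda\gamma\to^*u'$.
In either case $u'\sim'u''$ for some $u''\in\Rep(p_\lambda\gamma)$, and $v$ matches the edge from $u$ to $u''$.

(3) Annotate each stack symbol with $z(\gamma)$ and $r(\gamma)$, where $\gamma$ is the stack below it, and add a bottom marker.
Rules can maintain these annotations.
On the action $\lambda$, a state $p$ moves to a dead state or to one of the states $(p_\lambda,i)$.
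A state $(s,i)$ has one silent rule for each annotated symbol, which carries out its instruction, and it has no rule for the marker.
This PDA is $\tau$-deterministic, and its weak bisimilarity on encoded vertices is $\sim'$.

To test safety add states $g_1,g_2$ and fresh visible actions.
On an action named $X$, the state $g_k$ pushes the annotated symbol $X$.
Suppose the stack encodes $X\gamma$, $\rho$ is a search rule $sX\to t\alpha$, and $c=sX\gamma$ is live.
Then $g_k$ also has an action named $\rho$, leading to a state $h_{k,\rho}$.
On one further action, $h_{1,\rho}$ moves to any member of $\Rep(c)$, while $h_{2,\rho}$ moves to any member of $\Rep(c)\cup\Rep(t\alpha\gamma)$.
These moves use the states $(s,i)$ as before.
The states $g_1,g_2$ are deterministic and can build every stack.
So they are weakly bisimilar on the bare marker exactly when the selector is safe.
\qed\end{proof}

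\subsection{Existence of a Complete Selector}

Let $\mathbb{B}$ be the set of \emph{behaviours}, that is, bisimilarity classes of vertices of countable $\Lambda$-labelled graphs.
We regard $\val(s\gamma)$ as a subset of $\mathbb{B}$.
An \emph{open graph} over $x_1,\dots,x_n$ is a countable, finitely branching graph in which these variables are distinct vertices without outgoing edges.
A \emph{term} is a vertex of an open graph.
For $\sigma\in\mathbb{B}^n$ let $E\sigma$ be the behaviour of the term $E$ after each $x_i$ is replaced by a vertex with behaviour $\sigma(x_i)$.

Give $\mathbb{B}^n$ the coarsest topology in which all the sets $\{\sigma\mid E\sigma=F\sigma\}$ are closed.
A tuple $\kappa$ of terms defines a map $\sigma\mapsto\kappa\sigma$.
This map is continuous, because substituting terms into a term gives a term.

Recall that a space is \emph{Noetherian} if it has no infinite strictly descending chain of closed sets.
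This property passes to subspaces, continuous images and finite unions.
A nonempty set is \emph{irreducible} if, whenever finitely many closed sets cover it, one of them does.
Continuous maps preserve irreducibility.
A Noetherian space has finitely many maximal irreducible subsets, its \emph{components}, and each irreducible subset lies in one of them.

\begin{lemma}\label{lem:noether}
The space $\mathbb{B}^n$ is Noetherian.
\end{lemma}
\begin{proof}
We use induction on $n$, starting from the one-point space $\mathbb{B}^0$.
It suffices to show that every proper closed subset of $\mathbb{B}^n$ is Noetherian.
Such a set lies in a finite union of proper sets of the form $C=\{\sigma\mid E\sigma=F\sigma\}$, so consider one of these.
We may place $E$ and $F$ in the same open graph.

Let $\sim_0$ relate two vertices unless one is a variable and the other is a different vertex.
Let $\sim_{k+1}$ consist of the pairs in $\sim_0$ whose edges can be matched up to $\sim_k$.
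By finite branching, $\bigcap_k\sim_k$ is a bisimulation that relates a variable only to itself.
If it contained $(E,F)$, then $C$ would be the whole space.
So $E\not\sim_kF$ for some $k$.

We claim that every $\sigma\in C$ satisfies an equation
\begin{equation}\label{eq:exposed}
\sigma(x_i)=H\sigma,\quad\text{where $H\ne x_i$ is within $k$ edges of $E$ or $F$.}
\end{equation}
This is immediate if $E\not\sim_0F$.
Otherwise neither term is a variable, and one of them, say $E$, has an edge to some $E'$ that $F$ cannot match up to $\sim_{k-1}$.
Since $E\sigma=F\sigma$, an edge with the same label leads from $F$ to some $F'$ with $E'\sigma=F'\sigma$.
As $E'\not\sim_{k-1}F'$, the claim follows by induction on $k$.

There are finitely many equations~(\ref{eq:exposed}), so it remains to treat one, say with $i=n$.
Redirect to $H$ all edges that enter $x_n$, and delete $x_n$.
Write $G^*$ for the vertex $G\neq x_n$ in the new graph.
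If $\sigma(x_n)=H\sigma$, then pairing each $G$ with $G^*$ gives, under $\sigma$, a bisimulation up to $\sim$.
Hence $\sigma(x_n)=H^*\sigma$.
So the solutions lie in the image of $\mathbb{B}^{n-1}$ under the continuous map $\sigma'\mapsto(\sigma',H^*\sigma')$, and this image is Noetherian.
\qed\end{proof}

\begin{proposition}\label{prop:exists}
If both roots have degree at most $b$, then there is a complete selector of width $b$.
\end{proposition}
\begin{proof}
Take $B$ from Lemma~\ref{lem:push} and variables $x_{s,i}$ for $s\in\mathcal{S}$ and $1\le i\le b$.
Define finite sets by $O(s)=\{x_{s,1},\dots,x_{s,b}\}$ and
\[
O(sX\alpha)=\{\nil\}\cup\{q\beta\alpha\mid sX\to^*q\beta,\ |\beta|\le B\}\cup\bigcup_{sX\to^*s'}O(s'\alpha).
\]
Drawing a $\lambda$-edge from $p\alpha$ to each member of $O(p_\lambda\alpha)$ gives an open graph.
Say that $\sigma$ \emph{describes} the stack $\gamma$ if $\{\sigma(x_{s,i})\mid i\le b\}=\val(s\gamma)$ whenever $s\gamma$ is live.
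In that case:
\begin{itemize}
\item[(a)] if $p\alpha\gamma$ is live, then its behaviour in $\mathcal{G}$ is $(p\alpha)\sigma$;
\item[(b)] if $s\alpha\gamma$ is live, then $\val(s\alpha\gamma)=\{E\sigma\mid E\in O(s\alpha)\}$.
\end{itemize}
To see this, let $E^\gamma$ be the behaviour of $q\delta\gamma$ in $\mathcal{G}$ if $E=q\delta$, and let it be $E\sigma$ if $E$ is $\nil$ or a variable.
For live $s\alpha\gamma$, induction on $|\alpha|$ using~(\ref{eq:out}) and Lemma~\ref{lem:push} gives $\val(s\alpha\gamma)=\{E^\gamma\mid E\in O(s\alpha)\}$.
All vertices $q\delta\gamma$ that occur here are live.
So the pairs in~(a) form a bisimulation up to $\sim$.
This proves~(a), and (b) follows.

For a state $r$ of the liveness automaton, let $\mathcal{V}_r$ be the set of tuples that describe some $\gamma$ with $r(\gamma)=r$.
The states of the selector are the pairs $(r,Z)$ where $Z$ is a component of $\mathcal{V}_r$.
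By Lemma~\ref{lem:noether} there are finitely many.

Fix $(r,Z)$ and $X$, and let $r'$ be the successor of $r$ under $X$.
Consider the finitely many tuples $\kappa$ with $\kappa(s,i)\in O(sX)$ for all $s,i$.
For each of them put
\[
C_\kappa=\bigcap_{s\text{ live at }r'}\ \bigcap_{E\in O(sX)}\ \bigcup_{i\le b}\ \{\sigma\mid E\sigma=\kappa(s,i)\sigma\}.
\]
This set is closed.
Suppose $\sigma$ describes $\gamma$ and $r(\gamma)=r$.
By~(b), $\sigma\in C_\kappa$ holds exactly when $\kappa\sigma$ describes $X\gamma$.
This is true of some $\kappa$, because $|\val(sX\gamma)|\le b$ for live $sX\gamma$.
So the sets $C_\kappa$ cover $Z$, and by irreducibility a single $C_\kappa$ contains $Z$.
Use this $\kappa$ as the instructions for $(r,Z)$ and $X$.
The image $\kappa Z$ is an irreducible subset of $\mathcal{V}_{r'}$, so it lies in a component $Z'$.
Let $(r',Z')$ be the successor state.

Let $\sigma_\epsilon$ be the tuple whose entries are all the behaviour of $\nil$.
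It describes the empty stack.
Start the automaton in a pair $(r(\epsilon),Z)$ with $\sigma_\epsilon\in Z$, and put $\sigma_{X\gamma}=\kappa_{z(\gamma),X}\,\sigma_\gamma$.
By induction, $\sigma_\gamma$ describes $\gamma$ and lies in the component named by $z(\gamma)$.
A second induction, using~(a), shows that $\rep(s\gamma,i)$ has behaviour $\sigma_\gamma(x_{s,i})$ whenever $s\gamma$ is live.
Hence the selector is complete.
\qed\end{proof}

The selector uses only equations that hold throughout a component.
Sporadic coincidences like those of Example~\ref{ex:pcp} are ignored.
We never compute the components, since Lemma~\ref{lem:safe} lets us find a selector by trial.

\subsection{The Algorithm}

\begin{theorem}\label{thm:pda}
Let ${\approxeq}\in\{\simeq,\approx\}$.
There is a procedure that takes two pushdown processes $P,Q$ with unrestricted silent rules and answers correctly, whenever it halts, whether $P\approxeq Q$.
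It halts if at least one of $P,Q$ has bounded $\approxeq$-degree.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:sat}, take $P\bot$ and $Q\bot$ as roots, and run two enumerations in parallel.
The first looks for a Hennessy--Milner formula that separates the roots, and answers no if it finds one.
Formulas can be evaluated because, by Theorem~\ref{thm:reg}, each defines an effectively regular set.
The second looks for a safe selector, and then decides whether the roots are related by $\sim'$.
It is effective and correct by Lemma~\ref{lem:safe} and Theorem~\ref{thm:sen}.

Suppose $P\bot$ has bounded degree.
If the roots are bisimilar, then both have bounded degree, and the second enumeration halts by Proposition~\ref{prop:exists}.
If they are not, the first halts by the following standard argument~\cite{Glabbeek1987}.

Write $u\equiv v$ if $u$ and $v$ satisfy the same formulas.
We check that the pairs $u\equiv v$ with $u$ reachable from $P\bot$ form a bisimulation.
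The $\lambda$-successors of $u$ lie in finitely many classes of $\equiv$.
Every $\lambda$-successor $v'$ of $v$ lies in one of them.
Otherwise a finite conjunction $\varphi$ would hold at $v'$ and in none of these classes, and $\langle\lambda\rangle\varphi$ would separate $v$ from $u$.
Conversely, each of these classes is separated from the others by some formula $\psi$.
Since $v$ satisfies $\langle\lambda\rangle\psi$, it has a $\lambda$-successor in that class.
\qed\end{proof}

For $\tau$-deterministic specifications the selector can be written down.

\begin{corollary}\label{cor:ack}
Let ${\simeq}\subseteq\mathcal{R}\subseteq{\approx}$.
Deciding $I\mathcal{R}S$ for an arbitrary pushdown process $I$ and a $\tau$-deterministic pushdown process $S$ is Ackermann-complete.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:inert} we may take $\mathcal{R}$ to be $\approx$.
Hardness is part of Theorem~\ref{thm:sen}.
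For the upper bound use the search system for $\approx$ in Appendix~\ref{app:sat}, and compute $B$ from the known degree bound for $S\bot$.
Define a selector with one automaton state as follows.
All instructions for $p_\tau X$ are $pX$.
If $p_aX\to^*q_a$ for some $q$, fix such a $q$ and let the $i$-th instruction for $p_aX$ be $x_{q_a,i}$.
Otherwise the instructions list all $q\beta$ with $p_aX\to^*q\beta$ and $|\beta|\le B$, and all $x_{q_\tau,1}$ with $p_aX\to^*q_\tau$, padded with $\nil$.

If $I\approx S$, then all silent transitions involved preserve $\approx$.
So for live configurations $\val(p_\tau X\gamma)$ consists of the classes of $\nil$ and $pX\gamma$, and $p_aX\to^*q_a$ implies $\val(p_aX\gamma)=\val(q_a\gamma)$.
By~(\ref{eq:out}), Lemma~\ref{lem:push} and induction on the stack, the selector is complete.
Thus $I\approx S$ iff this selector is safe and $I\bot\sim'S\bot$.
These are two instances of Theorem~\ref{thm:sen}, built in elementary time.
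\qed\end{proof}

Whether a $\tau$-deterministic pushdown process is weakly bisimilar to some finite-state process is decidable~\cite{Jancar2020}.
G\"oller and Parys~\cite{GollerParys} ask about nondeterministic silent rules, and pruning gives a partial answer.

\begin{corollary}
For a pushdown process $P$ promised to have bounded $\approxeq$-degree, it is decidable whether $P\approxeq F$ for some finite-state process $F$.
\end{corollary}
\begin{proof}
Such an $F$ exists iff finitely many $\sim$-classes are reachable from $P\bot$.
Find a safe selector with both roots equal to $P\bot$, and apply~\cite{Jancar2020} to the $\tau$-deterministic PDA that encodes $\mathcal{G}'$.
\qed\end{proof}

\section{Decidability for nPA}\label{sec:pa}

A \emph{process algebra} has finitely many constants and finitely many rules $X\act{\ell}P$, where $P::=\epsilon\mid X\mid PP\mid P\pl P$.
Both compositions are associative with unit $\epsilon$, and $\|$ is commutative.
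An \emph{active context} is given by $C::=\Box\mid CP\mid C\pl P$, and a rule induces the transitions $C[X]\act{\ell}C[P]$.
We call this occurrence of $X$ active.
The algebra is \emph{normed} if every constant can reach $\epsilon$.

\begin{theorem}\label{thm:pa}
Let ${\simeq}\subseteq\mathcal{R}\subseteq{\approx}$.
It is decidable whether $I\mathcal{R}S$ for an arbitrary nPA process $I$ and a silent-free nPA process $S$.
\end{theorem}

By Lemma~\ref{lem:inert} it is enough to decide $I\approx S$.
Parallel composition makes the degree unbounded, so Section~\ref{sec:pda} does not apply.
We first replace $I$ by a silent-free process, subject to a side condition (Lemma~\ref{lem:erase}).
We then decide that condition (Proposition~\ref{prop:side}).
The theorem follows from these two statements and the first fact below.

The \emph{norm} $|P|$ is the least number of visible actions on a path from $P$ to $\epsilon$.
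It is additive for both compositions.
It is preserved by $\approx$, since a normed process that is weakly bisimilar to $\epsilon$ reaches $\epsilon$ silently.
We write $P^n$ for the $n$-fold \emph{parallel} power, and $P\act{a}\sim Q$ if $P\act{a}P'\sim Q$ for some $P'$.
The following facts hold for silent-free nPA~\cite{HJ1999}; for the last see also~\cite{LvO2005}.
\begin{itemize}
\item The relation $\sim$ is a decidable congruence.
\item \emph{Cancellation:} each of $PR\sim QR$ and $P\pl R\sim Q\pl R$ implies $P\sim Q$.
\item \emph{Unique decomposition:} every process is bisimilar to a parallel composition of primes, unique up to order and $\sim$.
A prime is a nonempty process that is not bisimilar to a parallel composition of two nonempty ones.
\end{itemize}

\subsection{Erasing the Silent Actions}

We may assume that $I$ is a constant and that each right-hand side of its algebra has the form $\epsilon$, $Y$, $YY'$ or $Y\pl Y'$.
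Indeed, replacing a nonempty subterm $R$ by a fresh constant with the single rule $N\act{\tau}R$ preserves $\simeq$.
We also discard constants that occur in no descendant of $I$.
By normedness, each remaining $X$ occurs in a descendant of the form $XV$.

Call $P$ \emph{erasable} if $|P|=0$, and let $\er{P}$ be $P$ with its erasable constants deleted.
Let $K$ bound the norms of the right-hand sides in the algebra of $S$.
The \emph{erased algebra} has the non-erasable constants and the rules
\[
X\act{a}\er{R}\qquad\text{whenever } X\Longrightarrow\act{a}R\text{ and }|R|\le|X|+K.
\]
Transitions of barred terms always refer to this algebra.

It has finitely many rules, because only finitely many barred terms have a given norm.
The rules are computable.
The syntax trees $R$ with $X\Longrightarrow\act{a}R$ form an effectively regular tree language~\cite{LS2002}, and so do the trees with a given value of $\er{R}$.
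No rule lowers the norm by more than one, and each constant has a rule that lowers it by one.
So the erased algebra is normed, with the same norms.

Running the active erasable subterms of $P$ to completion gives $P\Longrightarrow P_1$, where $\er{P_1}=\er{P}$ and the active constants of $P_1$ are exactly those of $\er{P}$.
Consequently
\begin{equation}\label{eq:lift}
\er{P}\act{a}U\quad\text{implies}\quad P\Longrightarrow\act{a}P'\text{ for some $P'$ with }\er{P'}=U.
\end{equation}

\begin{lemma}\label{lem:erase}
$I\approx S$ holds iff $\er{I}\sim S$ and every transition $P\act{\ell}P'$ of a descendant of $I$ satisfies
\begin{equation}\label{eq:side}
\er{P}\sim\er{P'}\ \text{ if }\ell=\tau,\qquad\qquad \er{P}\act{\ell}\sim\er{P'}\ \text{ if }\ell\ne\tau.
\end{equation}
\end{lemma}
\begin{proof}
Let $P$ and $Q$ range over the descendants of $I$ and $S$ respectively.
If the stated conditions hold, then by~(\ref{eq:lift}) and~(\ref{eq:side}) the pairs $(P,Q)$ with $\er{P}\sim Q$ form a weak bisimulation.

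Suppose $I\approx S$.
We show that the pairs $(\er{P},Q)$ with $P\approx Q$ form a strong bisimulation.
Transitions of $\er{P}$ are matched by~(\ref{eq:lift}).
Let $Q\act{a}Q'$ and take $P_1$ as above.
Lemma~\ref{lem:inert} gives $P_1\approx Q$ and then $P_1\Longrightarrow\act{a}P_2\approx Q'$.
No active constant of $P_1$ can terminate silently, so this sequence interleaves runs of those constants.
One run is $X\Longrightarrow\act{a}R$ and the others are silent.
Performing that run first gives $P_1\Longrightarrow\act{a}P'\Longrightarrow P_2$, and $P'\approx Q'$ by Lemma~\ref{lem:inert}.
Since $|R|-|X|=|Q'|-|Q|\le K$, we have $\er{P}\act{a}\er{P'}$ as required.

So $P\approx Q$ implies $\er{P}\sim Q$.
This yields $\er{I}\sim S$.
It also yields~(\ref{eq:side}), by matching $P\act{\ell}P'$ from some $Q\approx P$.
\qed\end{proof}

\subsection{Absorbing the Erased Constants}

Condition~(\ref{eq:side}) concerns infinitely many terms.
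The difficult case is a visible action of an erasable constant.
Such a constant may stay beside a process that evolves for ever, and that process must be able to imitate the action at every stage.

In this subsection fix a silent-free nPA, an action $a$ and a term $R$.
Call a term $W\neq\epsilon$ \emph{absorbing} if $W\act{a}\sim R\pl W$.
As in~\cite{HJ1999}, a constant $T$ of norm one is \emph{monomorphic} if all its successors are bisimilar to powers of $T$.
Such a $T$ satisfies
\begin{equation}\label{eq:mono}
(W\pl T^j)\,T^k\sim(W\,T^k)\pl T^j\qquad\text{for all $W$ and all }j,k\ge0.
\end{equation}
Indeed these pairs form a bisimulation up to $\sim$.
A move of $W$ is copied, and a move of a copy of $T$ changes $j$.
If $W=\epsilon$, the right side is $T^{j+k}$, and either $j=0$ and the sides are equal, or both sides offer exactly the moves of $T$.

Let $\mathcal{W}$ be a set of terms closed under descendants.
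The next lemma is proved in Appendix~\ref{app:mono}.

\begin{lemma}\label{lem:mono}
Suppose $R\ne\epsilon$, all nonempty members of $\mathcal{W}$ are absorbing, and $\mathcal{W}$ contains a term $WV$ with $W,V\ne\epsilon$.
Then there is a monomorphic $T$ such that $R$ and every such $V$ are bisimilar to powers of $T$.
\end{lemma}

\begin{lemma}\label{lem:absorb}
Suppose the nonempty members of $\mathcal{W}$ are built from constants by $\|$ and by operations $W\mapsto WY$, where $W\ne\epsilon$ and $Y$ is a constant.
Let $\mathcal{Y}$ be the set of constants used in the role of $Y$.
Then all nonempty members of $\mathcal{W}$ are absorbing iff both of the following hold.
\begin{enumerate}
\item $R=\epsilon$, or $\mathcal{Y}=\emptyset$, or $R$ and all members of $\mathcal{Y}$ are bisimilar to powers of one monomorphic constant.
\item Every constant occurring in $\mathcal{W}$ is absorbing.
\end{enumerate}
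\end{lemma}
\begin{proof}
Assume condition~1, and let $V$ be a possibly empty sequence of members of $\mathcal{Y}$.
Then $R\pl(WV)\sim(R\pl W)V$, either trivially or by~(\ref{eq:mono}).
So for $W\ne\epsilon$, cancellation shows that $WV$ is absorbing iff $W$ is.
Also $W\pl W'$ is absorbing if $W$ is.
Hence the two conditions suffice, by induction on terms.

Conversely, assume that all nonempty members of $\mathcal{W}$ are absorbing.
For condition~1 let $R\neq\epsilon$ and $Y\in\mathcal{Y}$.
By normedness $\mathcal{W}$ contains some $WYV$ with $W\ne\epsilon$.
Lemma~\ref{lem:mono} gives $YV\sim T^{|Y|+|V|}$ and $V\sim T^{|V|}$.
So $YV\sim T^{|Y|}V$ by~(\ref{eq:mono}), and $Y\sim T^{|Y|}$.
For condition~2, a constant $X$ occurring in $\mathcal{W}$ yields a member $XV$ with $V$ a sequence over $\mathcal{Y}$.
By the first paragraph $X$ is absorbing.
\qed\end{proof}

\subsection{Checking the Side Condition}

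\begin{proposition}\label{prop:side}
It is decidable whether all transitions of descendants of $I$ satisfy~(\ref{eq:side}).
\end{proposition}
\begin{proof}
We treat one rule at a time.
Every rule is used by some descendant of $I$.
For a rule $X\act{\tau}U$, condition~(\ref{eq:side}) is equivalent to $\er{X}\sim\er{U}$ by congruence and cancellation.
For a rule $X\act{a}U$ with $X$ not erasable, it is equivalent to $|U|\le|X|+K$.

There remains a rule $Z\act{a}U$ with $Z$ erasable.
Put $R=\er{U}$.
We must decide whether
\begin{equation}\label{eq:ctx}
\er{C}[\epsilon]\act{a}\sim\er{C}[R]\quad\text{for all active $C$ such that $C[Z]$ is a descendant of $I$.}
\end{equation}
Write $X\rhd Y$ if $X$ has a rule with right-hand side $Y$, $Y\pl Y'$ or $Y'Y$, or with right-hand side $YY'$ where $Y'$ is erasable.
If $X\rhd^*Z$, then $X$ can reach a term $ZE$ with $E$ erasable.
Call a constant $N$ a \emph{sequential neighbour} if it is not erasable and some right-hand side is $YN$ with $Y\rhd^*Z$.
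Call it a \emph{parallel neighbour} if some right-hand side is $Y\pl N$ with $Y\rhd^*Z$.
Let $\mathcal{W}$ consist of the terms $\er{P}$, where $P$ is a descendant of a parallel neighbour.
By~(\ref{eq:lift}) this set is closed under descendants in the erased algebra.
We claim that~(\ref{eq:ctx}) is equivalent to the conjunction of:
\begin{itemize}
\item[(i)] $I\rhd^*Z$ does not hold;
\item[(ii)] $N\act{a}\sim RN$ in the erased algebra, for every sequential neighbour $N$;
\item[(iii)] every nonempty member of $\mathcal{W}$ is absorbing.
\end{itemize}

For sufficiency, follow the ancestors of the occurrence of $Z$ in $C[Z]$ back to $I$.
Each has at most one sibling in the right-hand side that created it.
A sequential sibling on the left has terminated, one on the right has not moved, and a parallel sibling has become one of its descendants.
By~(i), what remains of some sibling is not erasable.
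Take the one nearest to $Z$.
Then $\er{C}$ has the form $D[\Box N]$ with $N$ a sequential neighbour, or $D[\Box\pl W]$ with $\epsilon\ne W\in\mathcal{W}$, where $D$ is active.
Now~(\ref{eq:ctx}) follows from (ii) or (iii) by congruence.

For necessity, if $I\rhd^*Z$ then $\er{C}=\Box$ occurs, and $\epsilon$ has no transition.
Next let $X$ have a rule that creates a neighbour, and start from a descendant $XV$ of $I$.
This yields the context $\er{C}=\Box N\er{V}$ for each sequential neighbour $N$, and $\er{C}=(\Box\pl W)\er{V}$ for each $W\in\mathcal{W}$.
Cancelling $\er{V}$ in~(\ref{eq:ctx}) gives (ii) and (iii).

Conditions (i) and (ii) are finite checks.
Lemma~\ref{lem:absorb} applies to $\mathcal{W}$ because of the form of the rules.
Say that $X$ \emph{leads to} $Y$ if $Y$ occurs in a descendant of $X$, which is a reachability question in a finite graph.
The constants occurring in $\mathcal{W}$ are the non-erasable ones to which a parallel neighbour leads.
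The set $\mathcal{Y}$ consists of the non-erasable $Y$ for which there is a rule $X\act{\ell}Y'Y$ such that a parallel neighbour leads to $X$ and $Y'$ leads to a non-erasable constant.
So (iii) also reduces to finitely many instances of $\sim$.
\qed\end{proof}

\section{Conclusion}\label{sec:conclusion}

The undecidability of weak and branching bisimilarity on PDA and nPA needs silent actions in both processes.
On PDA it needs more: neither process may have bounded degree.
An implementation in either model can therefore use silent actions freely and still be checked against a silent-free specification in the same model.

Three questions are not settled here.
A specification whose silent rules only pop may have unbounded degree, and we do not know whether its branching bisimilarity with an arbitrary pushdown process is decidable.
The proof of Theorem~\ref{thm:pda} gives no complexity bound beyond the case of Corollary~\ref{cor:ack}, since it does not bound the number of components.
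Finally, Theorem~\ref{thm:pa} uses the normedness of the implementation, and we do not know whether this can be dropped.

\begin{thebibliography}{99}

\bibitem{BellSmertnig2021}
Bell, J., Smertnig, D.: Noncommutative rational P\'olya series. Selecta Mathematica 27 (2021)

\bibitem{BEM1997}
Bouajjani, A., Esparza, J., Maler, O.: Reachability analysis of pushdown automata: application to model-checking. In: CONCUR (1997)

\bibitem{Buchi1964}
B\"uchi, J.R.: Regular canonical systems. Arch. Math. Logik Grundlagenforsch. 6 (1964)

\bibitem{CHL2011}
Czerwi\'nski, W., Hofman, P., Lasota, S.: Decidability of branching bisimulation on normed commutative context-free processes. In: CONCUR (2011)

\bibitem{Fu2013}
Fu, Y.: Checking equality and regularity for normed BPA with silent moves. In: ICALP (2013)

\bibitem{FuYin2014}
Fu, Y., Yin, Q.: Dividing line between decidable PDA's and undecidable ones. arXiv:1404.7015

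\bibitem{Glabbeek1987}
van Glabbeek, R.: Bounded nondeterminism and the approximation induction principle in process algebra. In: STACS (1987)

\bibitem{GW1996}
van Glabbeek, R., Weijland, W.: Branching time and abstraction in bisimulation semantics. J. ACM 43(3) (1996)

\bibitem{GollerParys}
G\"oller, S., Parys, P.: Weak bisimulation finiteness of pushdown systems with deterministic $\varepsilon$-transitions is 2-ExpTime-complete. arXiv:2608.10583

\bibitem{HJ1999}
Hirshfeld, Y., Jerrum, M.: Bisimulation equivalence is decidable for normed process algebra. In: ICALP (1999)

\bibitem{Jancar1995}
Jan\v{c}ar, P.: Undecidability of bisimilarity for Petri nets and some related problems. Theor. Comput. Sci. 148(2) (1995)

\bibitem{Jancar2020}
Jan\v{c}ar, P.: Deciding semantic finiteness of pushdown processes and first-order grammars w.r.t. bisimulation equivalence. J. Comput. Syst. Sci. 109 (2020)

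\bibitem{Jancar2021}
Jan\v{c}ar, P.: Equivalence of pushdown automata via first-order grammars. J. Comput. Syst. Sci. 115 (2021)

\bibitem{JKM2001}
Jan\v{c}ar, P., Ku\v{c}era, A., Mayr, R.: Deciding bisimulation-like equivalences with finite-state processes. Theor. Comput. Sci. 258 (2001)

\bibitem{JS2019}
Jan\v{c}ar, P., Schmitz, S.: Bisimulation equivalence of first-order grammars is ACKERMANN-complete. In: LICS (2019)

\bibitem{JancarSrba2008}
Jan\v{c}ar, P., Srba, J.: Undecidability of bisimilarity by Defender's forcing. J. ACM 55(1) (2008)

\bibitem{LS2002}
Lugiez, D., Schnoebelen, Ph.: The regular viewpoint on PA-processes. Theor. Comput. Sci. 274 (2002)

\bibitem{LvO2005}
Luttik, B., van Oostrom, V.: Decomposition orders: another generalisation of the fundamental theorem of arithmetic. Theor. Comput. Sci. 335 (2005)

\bibitem{Mayr2000}
Mayr, R.: Process rewrite systems. Inf. Comput. 156 (2000)

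\bibitem{Mayr2003}
Mayr, R.: Undecidability of weak bisimulation equivalence for 1-counter processes. In: ICALP (2003)

\bibitem{Senizergues2005}
S\'enizergues, G.: The bisimulation problem for equational graphs of finite out-degree. SIAM J. Comput. 34(5) (2005)

\bibitem{Srba2002}
Srba, J.: Undecidability of weak bisimilarity for pushdown processes. In: CONCUR (2002)

\bibitem{Stirling1998}
Stirling, C.: Decidability of bisimulation equivalence for normed pushdown processes. Theor. Comput. Sci. 195 (1998)

\bibitem{YFHHT2014}
Yin, Q., Fu, Y., He, C., Huang, M., Tao, X.: Branching bisimilarity checking for PRS. In: ICALP (2014). arXiv:1402.0050

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:sat}}\label{app:sat}

Add a bottom symbol $\bot$ without rules, so that $P\bot$ behaves like $P$.
The edges to $\nil$ do not affect bisimilarity, since every other vertex has them and $\nil$ is bisimilar only to itself.

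For $\approx$, the vertex states are the states of the PDA, $\Lambda=\mathcal{A}$, and the $p_\ell$ are distinct search states.
The rules are
\begin{align*}
p_\ell X&\to q_\ell\,\alpha &&\text{for each rule }pX\act{\tau}q\alpha\text{ and each }\ell,\\
p_aX&\to q_\tau\alpha &&\text{for each rule }pX\act{a}q\alpha,\\
p_\tau X&\to pX &&\text{for each $p$ and each $X$, including $\bot$.}
\end{align*}
Apart from the edges to $\nil$, the $\ell$-edges are the transitions $\wact{\ell}$.
Weak bisimilarity is strong bisimilarity for these transitions.
A degree bound $b$ becomes $b+1$.

For $\simeq$, first add an idle rule $pX\act{\tau}pX$ for all $p$ and $X$, including $\bot$.
This changes neither $\simeq$ nor the weak successors.
Add a vertex state $[\rho]$ for each rule $\rho$, and let $\Lambda=\mathcal{A}\cup\{1,2\}$.
All the search states associated with calls are distinct.
Keep the first family of rules above, and for each rule $\rho=(pX\act{\ell}q\alpha)$ add
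\[
p_\ell X\to[\rho]X,\qquad[\rho]_1X\to pX,\qquad[\rho]_2X\to q\alpha.
\]
For each $P\Longrightarrow P''\act{\ell}P'$, the vertex $P\bot$ now has an $\ell$-edge to a vertex that has a $1$-edge to $P''\bot$ and a $2$-edge to $P'\bot$.

Taking $P''=P$ shows that $\{(P,Q)\mid P\bot\sim Q\bot\}$ is a branching bisimulation.
Conversely let $P\simeq Q$ and $P\Longrightarrow P''\act{\ell}P'$.
Match the steps one by one, and use an idle rule if the last step is matched by doing nothing.
This gives $Q\Longrightarrow Q''\act{\ell}Q'$ with $P''\simeq Q''$ and $P'\simeq Q'$.
So $\simeq$, extended componentwise to the new vertices, is a strong bisimulation.
A degree bound $b$ becomes $b^2+1$.
\qed

\section{Proof of Lemma~\ref{lem:mono}}\label{app:mono}

Call $V$ a \emph{tail} if $WV\in\mathcal{W}$ with $W,V\ne\epsilon$.
Let $\mathcal{D}$ be the set of descendants of powers of $R$.
It is closed under $\|$ and under descendants.
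A \emph{reduction} is a transition that lowers the norm.

\smallskip\noindent\emph{Step 1.
If $V$ is a tail, $D\in\mathcal{D}$ and $|D|\ge|V|$, then $D\sim W'V$ for some $W'V\in\mathcal{W}$.}

Let $WV\in\mathcal{W}$ with $W\neq\epsilon$, and let $D$ be a descendant of $R^n$.
Using absorption $n$ times gives $W_nV\in\mathcal{W}$ with $W_nV\sim R^n\pl(WV)$.
The latter term can move to $D\pl(WV)$ and then by reductions to $D$.
Before each step of this path the norm exceeds $|V|$.
So a matching path from $W_nV$ never uses $V$, and it ends in a term $W'V$ as required.

\smallskip
Choose $T\in\mathcal{D}$ of norm one. It is a constant.
By Step~1, every member of $\mathcal{D}$ of norm $|V|$ is bisimilar to $V$.
So $V\sim T^{|V|}$ for every tail $V$.
If $D\in\mathcal{D}$ and $|D|\le|V|$, then $D\pl T^{|V|-|D|}\sim T^{|V|}$, and cancellation gives $D\sim T^{|D|}$.

It remains to show that $D\sim T^{|D|}$ for all $D\in\mathcal{D}$, since this covers $R$ and the successors of $T$.
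Suppose not, and let $M\in\mathcal{D}$ be a counterexample of least norm $m$.
Every tail has norm less than $m$.
Fix a tail $V$ of largest norm $k$, so that $0<k<m$.
Call a nonempty term \emph{uniform} if all its reductions lead to bisimilar terms.
By minimality all reductions of $M$ lead to $T^{m-1}$ up to $\sim$.
So the positive powers of $T$ and of $M$ are uniform.
By cancellation, for $W\neq\epsilon$ the term $WV$ is uniform iff $W$ is.

A term with two non-bisimilar prime factors $F,F'$ is not uniform.
Indeed, if $|F|\ge|F'|$, then reducing $F$ lowers the multiplicity of $F$, and reducing $F'$ does not change it.

\smallskip\noindent\emph{Step 2.
If $D\in\mathcal{D}$ is uniform and $|D|$ is large enough, then $D\sim F^iV$ for a uniform prime $F$ and some $i\ge2$.}

By Step~1, $D\sim WV\in\mathcal{W}$.
The term $W$ is not a constant, because its norm is large.
It is not a proper sequential composition, by the choice of $V$.
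So it is a proper parallel composition.
Being uniform, it is bisimilar to $F^i$ with $F$ prime and $i\ge2$.
By cancellation $F$ is uniform.

\smallskip\noindent\emph{Step 3.
There is a term $U$ of norm one with $U^jV\sim T^{j+k}$ for all $j$.}

Apply Step~2 to $T^n$ for large $n$, obtaining $T^n\sim F^iV$.
Reduce $F$ to a term $U$ of norm one.
If $|F|\ge2$, then $F^iV$ reduces to $(F\pl U)V$, which is not uniform.
But $T^n$ reduces only to powers of $T$.
So $|F|=1$ and $U^jV\sim T^{j+k}$ for all $j\le n-k$.
The case $j=1$ determines $U$ up to $\sim$, independently of $n$.

\smallskip\noindent\emph{Step 4. The contradiction.}

Apply Step~2 to $M^n$ for large $n$, obtaining $M^n\sim F^iV$.
Up to $\sim$, reductions lead from $M^n$ only to terms $M^u\pl T^v$.
If $u,v\ge1$, such a term reduces both to $M^u\pl T^{v-1}$ and to $M^{u-1}\pl T^{v+m-1}$.
These are not bisimilar, by cancellation.
So each of the uniform terms $FV$ and $F^2V$ is bisimilar to a power of $T$ or to a power of $M$.

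Suppose $FV$ is bisimilar to a power of $T$.
Then $F\sim U^{|F|}$ by Step~3 and cancellation, so $M^n\sim F^iV$ is bisimilar to a power of $T$.
This is impossible, because $M^n$ reduces to $M$.
Since $F^2V$ reduces to $FV$, it is not bisimilar to a power of $T$ either.
So both terms are bisimilar to powers of $M$, and $m$ divides both $|F|+k$ and $2|F|+k$.
Hence $m$ divides $k$, contradicting $0<k<m$.
\qed

\end{document}
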